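\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Optimal Sampling of Convex Functions:\\ Exact Rates, Random Designs and Danzer's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Convex functions are routinely reconstructed from point values in statistics, economics and optimisation. However, in dimension $d\geq 2$ and for $1<p<\infty$, the smallest worst-case $L^p$ error achievable with $n$ evaluations of a Lipschitz convex function has been known only up to logarithmic factors. In this paper, we show that it has exact order $n^{-\min\{2/d,\,1/d+1/p\}}$ for every $p\neq d$. For the remaining exponent $p=d$, we prove that the rate $n^{-2/d}$ is attainable if and only if Danzer's problem has a positive answer, that is, if and only if some set of bounded density meets every convex set of volume one in $\R^d$. We also find the exact order of the error of independent uniform points for every $p$. They are optimal when $p<d$ and lose a logarithmic factor when $p>d$. The upper bounds follow from a sampling inequality for differences of convex functions, which holds on every convex body and allows the data to be arbitrarily corrupted.
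\end{abstract}

\section{Introduction}\label{sec:intro}

Convexity is among the most common structural assumptions placed on an unknown function. It appears in production analysis \citep{Varian1984}, stochastic dynamic programming \citep{Pereira1991}, surrogate modelling for optimisation \citep{Magnani2009} and shape-constrained regression \citep{Seijo2011,Hannah2013}. In many of these applications each evaluation of the function requires an experiment or an expensive computation. One therefore wants to know where to evaluate, and how accurate the reconstruction can be for a given budget.

The benchmark for this question is the $n$-th \emph{sampling number}, which is the smallest worst-case error over all sets of $n$ points and all reconstruction methods. For Sobolev classes its order is classical, and a regular grid attains it \citep{Novak2006}. \citet{Bonito2026} recently showed that convex functions behave differently. For Lipschitz convex functions on $[0,1]^d$, they proved that the sampling numbers in $L^p$ are at least of order $n^{-r_p}$, where
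\begin{align}\label{eq:rate}
r_p=\min\left\{\frac{2}{d},\ \frac1d+\frac1p\right\},
\end{align}
and that this rate is attained up to logarithmic factors. When $d\geq2$ and $1<p<\infty$, grids miss it by a power of $n$. For $d\geq 2$ their upper and lower bounds have the same order only at $p=1$ and $p=\infty$, which leaves two questions.

The first is whether the \emph{logarithmic factors} are needed. We show that they are not needed for any $p\neq d$, and that a single sequence of designs is optimal for all of these exponents. The exponent $p=d$, which includes mean square error in the plane, is exceptional. We prove that removing the logarithm there is equivalent to a positive solution of Danzer's problem, a question in discrete geometry that has been open since the 1960s \citep{Bambah1971,Solomon2016}. We do not solve Danzer's problem, so the order at $p=d$ remains undetermined.

The second is whether \emph{random designs} are as good as optimal ones. We determine the order of their expected worst-case error for every $p$. It is $n^{-2/d}$ when $p<d$ and $(\log n/n)^{r_p}$ when $p\geq d$. In particular, independent uniform points are optimal for mean square error in every dimension $d\geq3$.

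Our upper bounds take the form of sampling inequalities, which bound a continuous norm by a discretisation term plus the residual at the design points. Such inequalities are well developed for Sobolev functions, where the discretisation term depends on the largest ball containing no design point \citep{Narcowich2005,Wendland2005,Arcangeli2007}. For convex functions, balls have to be replaced by convex sets of all shapes. Theorem~\ref{thm:general} treats arbitrary designs, Theorem~\ref{thm:optimal} optimal designs, Theorem~\ref{thm:random} random designs and Theorem~\ref{thm:critical} the exponent $p=d$.

Section~\ref{sec:background} recalls the recovery problem and Danzer's problem. Section~\ref{sec:setting} describes the designs and the estimator, and discusses earlier work. Section~\ref{sec:theory} states the error bounds, Section~\ref{sec:implications} derives their consequences for sampling numbers, and Section~\ref{sec:conclusions} concludes. Proofs are collected in the appendices.

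\section{Background on Convex Functions and Optimal Recovery}\label{sec:background}

We first fix notation for the recovery problem, and then recall the geometric problem that governs its critical case.

\subsection{Recovery From Point Values}

Let $\Omega\subset\R^d$ be a convex body, meaning a compact convex set with non-empty interior. We write $\norm{\cdot}$ for the Euclidean norm, $B(x,w)$ for the closed ball with centre $x$ and radius $w$, and $|S|$ for the Lebesgue outer measure of a set $S$. A \emph{design} is a finite non-empty set $X\subset\Omega$, with cardinality $\#X$. The vector of values of a function $u$ on $X$ is $u_X$, and $\norm{u_X}_p$ is its unnormalised $\ell^p$ norm. The two function classes of interest are
\begin{align*}
\cL&=\{f\colon\Omega\to\R \text{ convex}\colon |f(x)-f(x')|\leq\norm{x-x'}\ \ \forall x,x'\in\Omega\},\\
\cB&=\{f\colon\Omega\to\R \text{ convex}\colon |f(x)|\leq 1\ \ \forall x\in\Omega\}.
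\end{align*}
The sampling numbers of a class $\cF$ in $L^p=L^p(\Omega)$ are
\begin{align*}
s_n(\cF)_p=\inf_{\#X\leq n}\ \inf_{\mathcal{A}}\ \sup_{f\in\cF}\norm{f-\mathcal{A}(f_X)}_{L^p},
\end{align*}
where $\mathcal{A}$ ranges over all maps from $\R^{\#X}$ to $L^p$. For the class $\cL$, the quality of a particular design is measured by
\begin{align*}
\Delta_p(X)=\sup\{\norm{f-g}_{L^p}\colon f,g\in\cL,\ f_X=g_X\}.
\end{align*}
Indeed, every method using $X$ has worst-case error at least $\Delta_p(X)/2$, while any method that returns an interpolant in $\cL$ has error at most $\Delta_p(X)$.

\subsection{Danzer's Problem}

A set $Y\subset\R^d$ is a \emph{Danzer set} if it meets every convex set of volume one. It has \emph{bounded density} if $\#(Y\cap B(0,T))=O(T^d)$ as $T\to\infty$. Danzer asked whether a set with both properties exists when $d\geq2$. \citet{Bambah1971} showed that no finite union of translated lattices is a Danzer set, and \citet{Solomon2016} constructed Danzer sets with growth $O(T^d\log T)$.

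We use one result from this literature \citep[Theorem 1.4]{Solomon2016}. A Danzer set of bounded density exists in $\R^d$ if and only if, for each $\epsilon\in(0,1)$, some set of $O(1/\epsilon)$ points meets every rectangular box of volume $\epsilon$ in $[0,1]^d$, whatever its orientation.

\section{Experimental Setting}\label{sec:setting}

Section~\ref{sec:design} introduces the geometric quantity that appears in our bounds, Section~\ref{sec:estimator} describes the data and the estimator, and Section~\ref{sec:related} places the results among earlier work.

\subsection{The Experimental Design}\label{sec:design}

The \emph{dispersion} of a design $X$ in $\Omega$ is the volume of its largest convex hole,
\begin{align*}
v_X=\sup\{|K|\colon K\subset\Omega\text{ convex},\ K\cap X=\emptyset\}.
\end{align*}
Cutting $\Omega$ into slabs of equal volume shows that $v_X\geq|\Omega|/(\#X+1)$. To measure how closely this bound can be approached, define
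\begin{align*}
D(n)=n\,\inf\{v_X\colon X\subset[0,1]^d,\ \#X\leq n\},
\end{align*}
where the dispersion is taken in $[0,1]^d$. Some examples indicate the range of possibilities.
\begin{itemize}
\item A tensor product grid with $n$ points leaves a slab of volume at least of order $n^{-1/d}$ empty. Evenly spaced points can therefore have very poor dispersion.
\item Independent uniform points have dispersion $O(\log n/n)$ with high probability, by the $\epsilon$-net theorem of \citet{Haussler1987}. Hence $1/2\leq D(n)\leq C\log n$ for $n\geq2$.
\item Designs with dispersion $O(1/n)$ exist if and only if Danzer's problem has a positive answer.
\end{itemize}
The designs in Theorem~\ref{thm:optimal} satisfy a weaker condition than the last one. With $h=n^{-1/d}$, each of their convex holes that contains a ball of radius $w$ has volume at most $Cn^{-1}\log(2+h/w)$. Large holes are allowed, but only if they are thin.

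\subsection{The Data and the Estimator}\label{sec:estimator}

We observe $y=f_X+\varepsilon$ with $f\in\cL$. Nothing is assumed about the vector $\varepsilon$, which may be zero, random or adversarial. As an estimator we take any
\begin{align}\label{eq:estimator}
\hat f\in\operatorname*{arg\,min}_{g\in\cL}\norm{g_X-y}_p.
\end{align}
As is usual in convex regression, this is a finite-dimensional convex program. One minimises $\norm{\theta-y}_p$ subject to $\theta_j\geq\theta_i+\xi_i\cdot(x_j-x_i)$ and $\norm{\xi_i}\leq1$ for all $x_i,x_j\in X$, and sets $\hat f(x)=\max_i\{\theta_i+\xi_i\cdot(x-x_i)\}$. When $\varepsilon=0$ the estimator interpolates the data.

\subsection{Comparison to Related Literature}\label{sec:related}

The closest work is that of \citet{Bonito2026}, who study $\cL\cap\cB$ and $\cB$ on the cube. The exponent \eqref{eq:rate}, the lower bound of order $n^{-r_p}$ and its attainability up to logarithms are due to them. They also show that grids give the rate $n^{-(1+1/p)/d}$, and that linear methods cannot improve on this when $p=2$. We remove the logarithms for $p\neq d$, identify the obstruction at $p=d$ and find the exact order for random designs. Our bounds also cover general convex bodies and corrupted data.

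Sampling inequalities originate in scattered data approximation \citep{Narcowich2005,Wendland2005,Arcangeli2007}. Combining such an inequality with a bound on the residual of a fitted function gives error bounds in which arbitrary corruption enters only through a norm of $\varepsilon$. \citet{Wynne2021} do this for Gaussian process means, and Corollary~\ref{cor:corruption} uses the same argument. For Sobolev classes $W^s_q$, \citet{Krieg2024} proved that random points are optimal in $L^p$ exactly when $p<q$, because the error then depends on the average size of the holes and not on the largest one. Theorem~\ref{thm:random} rests on the same principle, with the added difficulty that the relevant shapes of holes depend on the unknown function.

Our geometric tools are Macbeath regions and their covering properties \citep{Macbeath1952,Ewald1970,Barany1988}. We use them in a form adapted to epigraphs, as do \citet[Appendix C]{Chen2026}. \citet{Arya2022} used polarity to bound the number of disjoint Macbeath regions with a given depth and volume. Proposition~\ref{prop:height} is an integrated analogue of their bound, which handles all depths at once without a logarithmic loss. Our designs are built by drawing a random sample and then repairing its failures, a standard device in the theory of $\epsilon$-nets \citep{Chazelle1990,Aronov2010}. We prove the versions of these tools that we need.

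\section{Convergence Guarantees for Convex Reconstruction}\label{sec:theory}

We can now state the error bounds. Throughout, $r_p$ is given by \eqref{eq:rate} with $1/\infty=0$, so that $r_p=2/d$ for $p\leq d$ and $r_p=1/d+1/p$ for $p\geq d$. The relation $a_n\asymp b_n$ means that $a_n/b_n$ lies between positive constants depending only on $\Omega$ and $p$. Dependence on $\Omega$ includes dependence on $d$. A single assumption is required.

\begin{assumption}[\textbf{The Domain}]\label{ass:domain}
The set $\Omega$ is a convex body in $\R^d$ with $d\geq2$, translated so that $B(0,R')\subset\Omega\subset B(0,R)$ for some $R\geq R'>0$.
\end{assumption}

\subsection{Convergence Guarantees for Arbitrary Designs}

The first result is a sampling inequality in which the design enters only through its dispersion.

\begin{theorem}\label{thm:general}
Suppose Assumption~\ref{ass:domain} holds. There is $C=C(\Omega)$ such that, for every design $X$, every $p\in[1,\infty]$ and all $f,g\in\cL$,
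\begin{align*}
\norm{f-g}_{L^p}\leq C\left(v_X^{\,r_p}+v_X^{1/p}\norm{(f-g)_X}_p\right).
\end{align*}
\end{theorem}

No separation between the points is required, and no points need to lie on the boundary. For designs with dispersion $O(\log n/n)$, the theorem gives $\Delta_p(X)\leq C(\log n/n)^{r_p}$, a bound of the type obtained by \citet{Bonito2026}. Removing the logarithm by reducing $v_X$ would require solving Danzer's problem. The next subsection avoids this.

\subsection{Convergence Guarantees for Optimal Designs}

When $p\neq d$, a convex function can lose only a limited amount of accuracy on thin holes. This is enough to offset their larger volume.

\begin{theorem}\label{thm:optimal}
Suppose Assumption~\ref{ass:domain} holds. For every $n\geq2$ there is a design $X_n^*$ with $n\leq\#X_n^*\leq2n$ such that, for every $p\in[1,\infty]\setminus\{d\}$ and all $f,g\in\cL$,
\begin{align*}
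\norm{f-g}_{L^p}\leq C\left(n^{-r_p}+n^{-1/p}\norm{(f-g)_{X_n^*}}_p\right),
\end{align*}
where $C=C(\Omega,p)$. For $p=d$ the same bound holds with $(\log n/n)^{2/d}$ in place of $n^{-r_p}$.
\end{theorem}

The estimator \eqref{eq:estimator} satisfies $\norm{\hat f_X-y}_p\leq\norm{\varepsilon}_p$, and hence $\norm{(f-\hat f)_X}_p\leq2\norm{\varepsilon}_p$. This gives the following corollary.

\begin{corollary}\label{cor:corruption}
Suppose Assumption~\ref{ass:domain} holds, $p\in[1,\infty]\setminus\{d\}$, and the design is $X_n^*$. For every $f\in\cL$ and every $\varepsilon$,
\begin{align*}
\norm{f-\hat f}_{L^p}\leq C\left(n^{-r_p}+n^{-1/p}\norm{\varepsilon}_p\right),
\end{align*}
where $C=C(\Omega,p)$.
\end{corollary}

We comment on the role of each ingredient.
\begin{itemize}
\item \emph{Experimental design:} The design does not depend on $p$. It consists of $n$ random points and at most $n$ further points placed in regions that the random sample left underfilled.
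\item \emph{Corruption:} Neither term can be improved by any method that uses at most $2n$ points, in the worst case over $f\in\cL$ and $\norm{\varepsilon}_p\leq b$. For the first term this is Lemma~\ref{lem:lower}. For the second, the two constant functions $\pm(2n)^{-1/p}b$ can both produce the data $y=0$. The estimator does not need to know $b$.
\item \emph{Convexity:} For functions that are only Lipschitz, the first term would be $n^{-1/d}$. When $p<d$, convexity squares it, although the functions need not be differentiable.
\end{itemize}

\subsection{Convergence Guarantees for Random Designs}

The next theorem shows that the repair step can be omitted when $p<d$, and gives the exact cost of omitting it otherwise. Set
\begin{align*}
\psi_p(n)=\begin{cases}n^{-2/d}&\text{if }1\leq p<d,\\ (\log n/n)^{1/d+1/p}&\text{if }d\leq p\leq\infty.\end{cases}
\end{align*}

\begin{theorem}\label{thm:random}
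Suppose Assumption~\ref{ass:domain} holds. Let $p\in[1,\infty]$ and let $X_n$ consist of $n\geq2$ independent uniform points in $\Omega$. Then
\begin{align*}
\bbE[\Delta_p(X_n)]\asymp\psi_p(n).
\end{align*}
Moreover, there are $C=C(\Omega,p)$ and a random variable $\Gamma_n$, determined by $X_n$, with $\bbE[\Gamma_n]\leq C\psi_p(n)$, such that almost surely
\begin{align*}
\norm{f-g}_{L^p}\leq\Gamma_n+Cn^{-1/p}\norm{(f-g)_{X_n}}_p\qquad\forall f,g\in\cL.
\end{align*}
\end{theorem}

The supremum over functions lies inside the expectation, so the guarantee applies even when the target is chosen after the design has been seen.

\subsection{Convergence Guarantees at the Critical Exponent}

At $p=d$, thin holes can be as harmful as round ones. Theorem~\ref{thm:general} then has a converse at the level of optimal designs.

\begin{theorem}\label{thm:critical}
Suppose Assumption~\ref{ass:domain} holds. There are $\gamma=\gamma(d)\in(0,1)$ and constants $c,C>0$ depending only on $\Omega$ such that, for all $n\geq1$,
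\begin{align*}
c\left(\frac{D(\lfloor n^\gamma\rfloor)}{n}\right)^{2/d}\leq\inf_{\#X\leq n}\Delta_d(X)\leq C\left(\frac{D(n)}{n}\right)^{2/d}.
\end{align*}
\end{theorem}

A single thin hole hides little, because the Lipschitz condition limits the height of a perturbation supported in it. To prove the lower bound we find many translates of one hole, arranged so that a single convex function can have a conical vertex in each of them.

\section{Implications for Sampling Numbers}\label{sec:implications}

We now translate these bounds into statements about sampling numbers, including those of bounded convex functions.

\subsection{Exact Orders}

On a polytope, a bounded convex function can be treated as a Lipschitz one on each cell of a partition that is refined towards the boundary. This leads to the same rates for both classes.

\begin{theorem}\label{thm:numbers}
Suppose Assumption~\ref{ass:domain} holds. Let $\cF$ be $\cL$ or $\cL\cap\cB$ with $p\in[1,\infty]$, or let $\cF=\cB$ with $\Omega$ a polytope and $p\in[1,\infty)$. If $p\neq d$, then
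\begin{align*}
s_n(\cF)_p\asymp n^{-\min\{2/d,\ 1/d+1/p\}}.
\end{align*}
If $p=d$, then $s_n(\cF)_d$ satisfies the two bounds of Theorem~\ref{thm:critical}.
\end{theorem}

For $\Omega=[0,1]^d$ and $p\neq d$, this closes the gap between the bounds of \citet{Bonito2026} for both of their classes. The restriction $p<\infty$ for $\cB$ is necessary, since they observe that $s_n(\cB)_\infty$ does not tend to zero.

\subsection{Equivalence With Danzer's Problem}

At the remaining exponent we obtain an analytic reformulation of Danzer's problem.

\begin{theorem}\label{thm:danzer}
Let $\Omega$ and $\cF$ be as in Theorem~\ref{thm:numbers}. The following statements are equivalent.
\begin{enumerate}
\item[(i)] There is a Danzer set of bounded density in $\R^d$.
\item[(ii)] $s_n(\cF)_d\asymp n^{-2/d}$.
\item[(iii)] $\liminf_{n\to\infty}n^{2/d}s_n(\cF)_d<\infty$.
\end{enumerate}
\end{theorem}

The relation is also quantitative, because the two sides of Theorem~\ref{thm:critical} differ only by a power in the argument of $D$. For example, if $D(n)$ has order $(\log n)^a(\log\log n)^b$ for large $n$, then $s_n(\cF)_d\asymp(D(n)/n)^{2/d}$. Likewise, random points are optimal for $\cL$ in $L^d$ if and only if $D(n)$ has order $\log n$.

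\section{Conclusions}\label{sec:conclusions}

We have determined the order of the sampling numbers of Lipschitz convex functions in $L^p$ for every $p\neq d$, and that of bounded convex functions on polytopes for every finite $p\neq d$. For the Lipschitz class, the optimal rate is attained by an ordinary convex fit, which also has the optimal response to corrupted data. Random designs suffice when $p<d$ and must be repaired when $p>d$.

At $p=d$ the order lies between $n^{-2/d}$ and $(\log n/n)^{2/d}$, and determining it would settle Danzer's problem. Our designs are obtained probabilistically, and our constants deteriorate with the dimension and as $p$ approaches $d$. Explicit designs with the same guarantees, and sharp dependence on these parameters, would be natural next steps.

\appendix

\section{Preliminary Results}\label{app:prelim}

In the appendices, $c$ and $C$ are positive constants that may change from line to line. In Appendices~\ref{app:prelim} and~\ref{app:general} they depend only on $\Omega$. We write $\delta(x)$ for the distance from $x\in\Omega$ to $\partial\Omega$, $\omega_d$ for the volume of the unit ball, and $S^\circ=\{u\colon u\cdot z\leq1\ \forall z\in S\}$ for the polar of $S$. We use John's theorem \citep{John1948}: for every convex body $K$ there are a point $y_0$ and an ellipsoid $E$ centred at the origin with $y_0+E\subset K\subset y_0+dE$. Every ellipsoid centred at the origin satisfies $|E||E^\circ|=\omega_d^2$.

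\subsection{Macbeath Regions of a Convex Function}

Fix $f\in\cL$. For $x$ in the interior of $\Omega$ and $t>0$, let
\begin{align*}
M(x,t)=\{z\in\R^d\colon x\pm z\in\Omega,\ f(x+z)+f(x-z)-2f(x)\leq t\}.
\end{align*}
This is a convex body that is symmetric about the origin and increases with $t$. Convexity and the Lipschitz condition give
\begin{align}
\lambda M(x,t)&\subset M(x,\lambda t)&&\text{for }0<\lambda\leq1,\label{eq:M1}\\
B(0,t/2)&\subset M(x,t)&&\text{for }t\leq\delta(x),\label{eq:M2}\\
0\leq f(x+z)&-f(x)-\xi\cdot z\leq t&&\text{for }z\in M(x,t),\ \xi\in\partial f(x),\label{eq:M3}
\end{align}
where $\partial f(x)$ is the set of subgradients at $x$. The first lemma is the usual covering property.

\begin{lemma}\label{lem:cover}
Let $t>0$, write $M_x=M(x,t)$, and let $F\subset\{\delta\geq t\}$. There is a finite set $F_0\subset F$ such that the sets $x+\frac12M_x$, $x\in F_0$, are disjoint and $|F|\leq7^d\sum_{x\in F_0}|M_x|$.
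\end{lemma}

\begin{proof}
We first show that
\begin{align}\label{eq:engulf}
u\in x+\tfrac12M_x\quad\Longrightarrow\quad\tfrac14M_x\subset M_u\subset3M_x.
\end{align}
Subtracting an affine function from $f$ does not change these sets, so assume $f\geq0$ and $f(x)=0$. Then $f\leq t$ on $x+M_x$ and $f(u)\leq t/2$. If $z\in\frac12M_x$, then $u\pm z\in x+M_x$. Hence $z\in M(u,2t)$, and $z/2\in M_u$ by \eqref{eq:M1}. Conversely, let $z\in M_u$ and $u'=3x-2u\in x+M_x$. Then $x\pm\frac23z=\frac23(u\pm z)+\frac13u'\in\Omega$ and
\begin{align*}
f(x+\tfrac23z)+f(x-\tfrac23z)\leq\tfrac23(2f(u)+t)+\tfrac23t\leq2t.
\end{align*}
Thus $z/3\in M_x$ by \eqref{eq:M1}, which proves \eqref{eq:engulf}.

Take $F_0\subset F$ maximal subject to the disjointness condition. It is finite by \eqref{eq:M2}. For each $x'\in F$ there are $x\in F_0$ and $u\in(x+\frac12M_x)\cap(x'+\frac12M_{x'})$. By \eqref{eq:engulf}, $M_{x'}\subset4M_u\subset12M_x$, and so $x'\in u+\frac12M_{x'}\subset x+7M_x$.
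\end{proof}

The next lemma shows that a small region $M(x,t)$ forces a large set of approximate subgradients. This set is
\begin{align*}
\partial_tf(x)=\{y\in\R^d\colon f(x')\geq f(x)+y\cdot(x'-x)-t\ \ \forall x'\in\Omega\}.
\end{align*}

\begin{lemma}\label{lem:dual}
Let $0<t\leq\delta(x)$. There are a point $y_0$ and an ellipsoid $E$ centred at the origin such that $y_0+E\subset\partial_tf(x)\subset B(0,2)$ and $\frac{t}{4d}E^\circ\subset M(x,t)$.
\end{lemma}

\begin{proof}
The set $\partial_tf(x)$ is closed and convex. Taking $x'=x+ty/\norm{y}$ in its definition shows that it lies in $B(0,2)$. Fix $\xi\in\partial f(x)$, and put
\begin{align*}
\phi(z)=f(x+z)-f(x)-\xi\cdot z\geq0,\qquad S=\{z\in\Omega-x\colon\phi(z)\leq t/2\}.
\end{align*}
Then $S$ is a convex body with the origin in its interior. We claim that $\xi+\frac t2S^\circ\subset\partial_tf(x)$. Let $u\in S^\circ$ and $z\in\Omega-x$. If $z\in S$, then $\frac t2u\cdot z\leq t/2\leq\phi(z)+t$. Otherwise there is $\lambda\in(0,1)$ with $\phi(\lambda z)=t/2$, and convexity gives $\phi(z)\geq t/(2\lambda)\geq\frac t2u\cdot z$. This proves the claim.

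In particular $\partial_tf(x)$ is a convex body, so $y_0+E\subset\partial_tf(x)\subset y_0+dE$ by John's theorem. Since $\xi\in\partial_tf(x)$, we have $\frac t2S^\circ\subset2dE$. Taking polars gives $\frac{t}{4d}E^\circ\subset S$. The ellipsoid is symmetric, so it lies in $S\cap(-S)\subset M(x,t)$.
\end{proof}

For $v>0$, define the height at which the region at $x$ reaches volume $v$,
\begin{align*}
\tau_v(x)=\sup\{t\in(0,\delta(x)]\colon|M(x,t)|\leq v\},
\end{align*}
with $\sup\emptyset=0$. The supremum can be restricted to rational $t$, so $\tau_v$ is measurable.

\begin{proposition}\label{prop:height}
We have $\int_\Omega\tau_v^d\leq Cv^2$ and $\sup_\Omega\tau_v\leq Cv^{1/d}$. Consequently $\norm{\tau_v}_{L^p}\leq Cv^{r_p}$ for all $p\in[1,\infty]$.
\end{proposition}

\begin{proof}
The uniform bound follows from \eqref{eq:M2}. For the integral, we compute the measure of one set in two ways. Let
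\begin{align*}
\Sigma(x,y)&=\{x'\in\Omega\colon f(x')-y\cdot x'\leq f(x)-y\cdot x\},\\
W&=\{(x,y)\in\Omega\times B(0,2)\colon|\Sigma(x,y)|\leq(8d)^dv\}.
\end{align*}
The set $W$ is Borel. For fixed $y$, the sets $\Sigma(x,y)$ are sublevel sets of a single function, and $x\in\Sigma(x,y)$. Thus $\{x\colon(x,y)\in W\}$ is covered by an increasing sequence of sets of volume at most $(8d)^dv$. Integrating over $y$ gives $|W|\leq Cv$.

Now fix $x$ and $t\in(0,\delta(x)]$ with $|M(x,t)|\leq v$, and take $y_0$ and $E$ from Lemma~\ref{lem:dual}. Let $y\in y_0+\frac12E$ and $x'\in\Sigma(x,y)$. For every $u\in\frac12E$ we have $y+u\in\partial_tf(x)$, so
\begin{align*}
(y+u)\cdot(x'-x)-t\leq f(x')-f(x)\leq y\cdot(x'-x).
\end{align*}
It follows that $x'-x\in2tE^\circ\subset8dM(x,t)$. Therefore $|\Sigma(x,y)|\leq(8d)^dv$, that is, $(x,y)\in W$. Since $|E^\circ|\leq(4d/t)^dv$, we obtain
\begin{align*}
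|\{y\colon(x,y)\in W\}|\geq2^{-d}|E|\geq\omega_d^2(8d)^{-d}\,t^d/v.
\end{align*}
Taking the supremum over $t$ and integrating over $x$ gives $\int_\Omega\tau_v^d\leq Cv|W|\leq Cv^2$.

The last assertion follows from H\"older's inequality when $p\leq d$, and from $\int_\Omega\tau_v^p\leq(\sup\tau_v)^{p-d}\int_\Omega\tau_v^d$ when $d<p<\infty$.
\end{proof}

We also need to know that thin regions occupy little volume.

\begin{lemma}\label{lem:thin}
For $t,w>0$, the set of interior points $x$ with $B(0,w)\not\subset M(x,t)$ has measure at most $C(w+w^2/t)$.
\end{lemma}

\begin{proof}
Assumption~\ref{ass:domain} and convexity imply
\begin{align}\label{eq:shrink}
\delta\geq\lambda R'\quad\text{on }(1-\lambda)\Omega,\qquad0<\lambda<1.
\end{align}
Hence $|\{\delta<w\}|\leq Cw$. Extend $f$ to a convex $1$-Lipschitz function on $\R^d$ by the formula $\min_{x'\in\Omega}\{f(x')+\norm{x-x'}\}$. Its second difference at $x$ is a non-negative, even and convex function of the increment. With $a=\sqrt d\,w$, the ball $B(0,w)$ lies in the convex hull of the points $\pm ae_i$, where the $e_i$ are the coordinate vectors. So if $\delta(x)\geq w$ and $B(0,w)\not\subset M(x,t)$, then for some $i$
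\begin{align*}
q_i(x):=f(x+ae_i)+f(x-ae_i)-2f(x)>t.
\end{align*}
On a line parallel to $e_i$, the function $q_i$ has the form $\chi(s+a)-\chi(s)$ with $|\chi|\leq a$. Its integral over any interval is therefore at most $2a^2$. Thus $\int_{[-R,R]^d}q_i\leq Cw^2$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{Level Sets of a Difference of Convex Functions}

Let $f,g\in\cL$, and write $u=g-f$, $u_+=\max(u,0)$ and $\bar u=\min(u_+,\delta)$. Let $\mu$ be a finite Borel measure on $\Omega$. The following lemma removes the boundary from consideration.

\begin{lemma}\label{lem:boundary}
If $\mu(\Omega)\geq|\Omega|$, then $\norm{u_+}_{L^p}\leq C\norm{\bar u}_{L^p}+2\norm{u}_{L^p(\mu)}$ for all $p\in[1,\infty]$.
\end{lemma}

\begin{proof}
The function $u$ is $2$-Lipschitz, so its oscillation is at most $4R$. If $\max u>8R$, then $u\geq\frac12\max u$ everywhere and $\norm{u_+}_{L^p}\leq2\norm{u}_{L^p(\mu)}$.

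Otherwise, let $0<t\leq8R$ and $\lambda=t/(16R)\leq1/2$. The map $x\mapsto(1-\lambda)x$ changes $u$ by at most $t/8$. By \eqref{eq:shrink}, it sends $\{u>t\}$ into $\{\bar u\geq\kappa t\}$, where $\kappa=R'/(16R)$. Hence $|\{u>t\}|\leq2^d|\{\bar u\geq\kappa t\}|$, and this is trivially true for $t>8R$ as well. It follows that $\norm{u_+}_{L^p}\leq2^{d/p}\kappa^{-1}\norm{\bar u}_{L^p}$.
\end{proof}

For $w\geq0$ and $v>0$, let $H(w,v)$ be the set of points $x$ for which there are a closed ball $B$ of radius $w$ and a convex body $K$ with
\begin{align*}
x\in B\subset K\subset\Omega,\qquad|K|>v,\qquad\mu(K)<|K|.
\end{align*}
A ball of radius zero is a point. The set $H(w,v)$ records where $\mu$ has too little mass, and it does not depend on $f$ or $g$. All of our upper bounds come from the next estimate.

\begin{proposition}\label{prop:level}
Let $t,v>0$, $w\geq0$ and $v'=2^{d+1}v$. Then
\begin{align}\label{eq:level}
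|\{\bar u>t\}|\leq|\{\tau_{v'}\geq t\}|+|H(w,v)|+C\mu(\{u>t/2\})+C\left(w+\frac{w^2}{t}\right).
\end{align}
The last term can be omitted if $w\leq t/8$.
\end{proposition}

\begin{proof}
Write $M_x=M(x,t)$, and note that $\delta>t$ on $\{\bar u>t\}$. Remove from $\{\bar u>t\}$ the points with $\tau_{v'}(x)\geq t$, the points of $H(w,v)$, and the points with $B(0,4w)\not\subset M_x$. The third set is controlled by Lemma~\ref{lem:thin}, and it is empty by \eqref{eq:M2} if $w\leq t/8$. Let $F$ be what remains. Then $|M_x|>v'$ for all $x\in F$.

For $x\in F$, choose $\xi\in\partial f(x)$ and $\zeta\in\partial g(x)$, and let
\begin{align*}
K_x=x+\{z\in\tfrac12M_x\colon(\zeta-\xi)\cdot z\geq0\}.
\end{align*}
By symmetry, $|K_x|\geq2^{-d-1}|M_x|>v$. The set $K_x$ contains a closed half of $B(x,2w)$, and hence a ball of radius $w$ that contains $x$. As $x\notin H(w,v)$, it follows that $\mu(K_x)\geq|K_x|$. For $x+z\in K_x$, the convexity of $g$, together with \eqref{eq:M1} and \eqref{eq:M3}, gives
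\begin{align*}
u(x+z)\geq u(x)+(\zeta-\xi)\cdot z-t/2>t/2.
\end{align*}
Take $F_0$ from Lemma~\ref{lem:cover}. The sets $K_x$, $x\in F_0$, are disjoint subsets of $\{u>t/2\}$, so
\begin{align*}
|F|\leq7^d\sum_{x\in F_0}|M_x|\leq7^d2^{d+1}\sum_{x\in F_0}\mu(K_x)\leq C\mu(\{u>t/2\}).
\end{align*}
\end{proof}

\subsection{Elementary Lower Bounds}

Part (b) of the next lemma is due to \citet{Bonito2026} in the case of the cube. We include the short proof.

\begin{lemma}\label{lem:lower}
Let $p\in[1,\infty]$.
\begin{enumerate}
\item[(a)] If $\Omega$ contains an open ball of radius $\rho$ that misses $X$, then $\Delta_p(X)\geq c\rho^{1+d/p}$.
\item[(b)] If $\#X\leq n$, then $\Delta_p(X)\geq cn^{-r_p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $z$ be the centre of the ball, and compare $\norm{x-z}$ with $\max(\norm{x-z},\rho)$.

For (b), the body $\Omega$ contains $2n$ disjoint open balls of radius $\rho=cn^{-1/d}$. At least $n$ of them miss $X$, say those with centres $z_1,\ldots,z_n$. Part (a) gives $\Delta_p(X)\geq cn^{-1/d-1/p}$. Next let $f(x)=\norm{x}^2/(2R)$, and let $g$ be the maximum of $f$ and the $n$ affine functions $f(x)+(\rho^2-\norm{x-z_i}^2)/(2R)$. Then $f,g\in\cL$, they agree outside these balls, and $\norm{f-g}_{L^p}\geq c\rho^2$.
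\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{app:general}

We prove the inequality for a general measure, since this form is used again in Appendix~\ref{app:designs}.

\begin{lemma}\label{lem:measure}
Let $v>0$. Suppose that $\mu(\Omega)\geq|\Omega|$, and that $\mu(K)\geq|K|$ for every convex body $K\subset\Omega$ with $|K|>v$. Then, for all $f,g\in\cL$ and $p\in[1,\infty]$,
\begin{align*}
\norm{f-g}_{L^p}\leq C\left(v^{r_p}+\norm{f-g}_{L^p(\mu)}\right).
\end{align*}
\end{lemma}

\begin{proof}
The set $H(0,v)$ is empty. For $p<\infty$, take $w=0$ in \eqref{eq:level}, multiply by $pt^{p-1}$ and integrate over $t>0$ to obtain
\begin{align*}
\norm{\bar u}_{L^p}^p\leq\norm{\tau_{v'}}_{L^p}^p+C2^p\norm{u}_{L^p(\mu)}^p.
\end{align*}
Proposition~\ref{prop:height} and Lemma~\ref{lem:boundary} give the required bound for $(g-f)_+$. Exchanging $f$ and $g$ gives it for $(f-g)_+$. The constant does not depend on $p$, so the case $p=\infty$ follows by taking a limit.
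\end{proof}

Now let $v=v_X$, and let $\mu$ give mass $2v$ to each point of $X$. Since $v\geq|\Omega|/(\#X+1)$, we have $\mu(\Omega)\geq|\Omega|$. Let $K\subset\Omega$ be a convex body with $|K|>v$. The integer $k=\lceil|K|/v\rceil-1$ satisfies $|K|/(2v)\leq k<|K|/v$. Parallel hyperplanes divide $K$ into $k$ disjoint convex sets of equal volume. Each has volume greater than $v$, and so contains a point of $X$. Hence $\mu(K)\geq2vk\geq|K|$, and Lemma~\ref{lem:measure} proves the theorem.\qed

\section{Proofs of Theorem \ref{thm:optimal} and Theorem \ref{thm:random}}\label{app:designs}

We first reduce the control of $H(w,v)$ to finite families of simplices, and use these to construct the designs. We then integrate \eqref{eq:level} with $w$ and $v$ depending on $t$. Constants may depend on $p$ from Section~\ref{app:integrate} onwards.

\subsection{Construction of the Designs}

\begin{lemma}\label{lem:simplex}
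Let $K$ be a convex body that contains a ball $B(z,w)$ with $w>0$. Then $K$ has diameter at most $C_1|K|/w^{d-1}$, where $C_1=2d/\omega_{d-1}$. It also contains a simplex $T$ with vertices in $\frac{w}{2\sqrt d}\Z^d$ and $|T|\geq c_1|K|$, where $c_1=4^{-d}/d!$.
\end{lemma}

\begin{proof}
For $x\in K$, the body $K$ contains a cone of height $\norm{x-z}$ over a $(d-1)$-dimensional ball of radius $w$. Comparing volumes gives the bound on the diameter.

Let $K'=(K+z)/2$, so that $K'+B(0,w/2)\subset K$. The cells of the lattice have diameter $w/2$, so every cell that meets $K'$ lies in $K$. Thus the convex hull of the lattice points of $K$ contains $K'$. Choose lattice points $a_0,\ldots,a_d\in K$ that span a simplex $T$ of maximal volume. By Cramer's rule, all lattice points of $K$ lie in the parallelotope $\{a_0+\sum_is_i(a_i-a_0)\colon|s_i|\leq1\}$, which has volume $2^dd!\,|T|$. Hence $2^dd!\,|T|\geq|K'|=2^{-d}|K|$.
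\end{proof}

Let $A\geq1$ be a large constant depending only on $\Omega$, and set
\begin{align*}
h=n^{-1/d},\qquad w_j=2^{-j}h\quad(j\geq0),\qquad v_k=Akh^d\quad(k\geq1).
\end{align*}
For a design $X$ with $\#X\geq n$, let $\mu$ give mass $2|\Omega|/(c_1n)$ to each of its points. Then $\mu(\Omega)\geq|\Omega|$ and $\norm{u}_{L^p(\mu)}\leq Cn^{-1/p}\norm{u_X}_p$. Write $H_j=H(w_j,v_{j+1})$. Call a simplex $T\subset\Omega$ \emph{underfilled} if $\#(X\cap T)<n|T|/(2|\Omega|)$.

Cover $\Omega$ by at most $Cn$ cubes of side $h$. For such a cube $Q$ and integers $0\leq j<k$, let $\cT(Q,j,k)$ be the family of simplices $T\subset\Omega$ with $c_1v_k\leq|T|\leq v_{k+1}$ whose vertices belong to $\frac{w_j}{2\sqrt d}\Z^d$ and lie within distance $C_1v_{k+1}/w_j^{d-1}$ of $Q$. Since $v_{k+1}/w_j^d\leq2Ak2^{kd}$ and $h/w_j\leq2^k$, counting the possible vertices gives
\begin{align*}
\#\cT(Q,j,k)\leq(CAk2^{kd})^{d(d+1)}.
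\end{align*}
Let $N_{j,k}$ be the number of pairs $(Q,T)$ with $T\in\cT(Q,j,k)$ underfilled, and let $N_j=\sum_{k>j}N_{j,k}$.

Suppose $x\in H_j\cap Q$, and let $K$ be as in the definition of $H_j$. Then $v_k<|K|\leq v_{k+1}$ for some $k>j$, and the simplex $T$ of Lemma~\ref{lem:simplex} belongs to $\cT(Q,j,k)$. It is underfilled, since otherwise $\mu(K)\geq|T|/c_1\geq|K|$. Hence $H_j$ is covered by at most $N_j$ of the cubes, so
\begin{align}\label{eq:HN}
|H_j|\leq N_j/n,\qquad\text{and}\qquad H_j=\emptyset\ \text{ if }N_j=0.
\end{align}

Now take $X=X_n$, the random design. Its points are almost surely distinct. A binomial variable with mean $m$ is less than $m/2$ with probability at most $e^{-m/8}$, by Chernoff's inequality. Therefore, once $A$ is large enough, for all $0\leq j<k$,
\begin{align}\label{eq:EN}
\bbE[N_{j,k}]\leq Cn(CAk2^{kd})^{d(d+1)}\exp\left(-\frac{c_1Ak}{8|\Omega|}\right)\leq\frac{n2^{-k}}{A^2},\qquad\bbE[N_j]\leq n2^{-j}.
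\end{align}

For each pair $(Q,T)$ counted by some $N_{j,k}$, add $\lceil n|T|/(2|\Omega|)\rceil\leq CAk$ new points inside $T$. The expected number of added points is at most
\begin{align*}
\sum_{k\geq1}k\cdot CAk\cdot\frac{n2^{-k}}{A^2}\leq\frac{Cn}{A}.
\end{align*}
None of the constants so far depends on $A$, so we can fix $A$ to make this at most $n$. Some realisation then needs at most $n$ additional points, and we let $X_n^*$ be the resulting design. No simplex in any of the families is underfilled for $X_n^*$. By \eqref{eq:HN},
\begin{align}\label{eq:Hempty}
H_j=\emptyset\quad\text{for all }j\geq0\text{ when }X=X_n^*.
\end{align}

\subsection{Integration of the Level Set Bound}\label{app:integrate}

We record three estimates for designs with $\#X\geq n$. By Proposition~\ref{prop:height} and Markov's inequality, the first term on the right of \eqref{eq:level} is always at most $Cv^2/t^d$.

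\emph{The case $p<d$.} Write $t=\lambda h^2$ with $\lambda\geq1$, and let $j(\lambda)=\lceil d\log_2\lambda\rceil$. Apply \eqref{eq:level} with $w=w_{j(\lambda)}\leq h\lambda^{-d}$ and $v=v_{j(\lambda)+1}\leq Ch^d\log(e\lambda)$. Then $v^2/t^d\leq C\lambda^{-d}\log^2(e\lambda)$, and $w+w^2/t\leq2\lambda^{-d}$ because $h\leq1$. Hence
\begin{align*}
|\{\bar u>t\}|\leq C\lambda^{-d}\log^2(e\lambda)+|H_{j(\lambda)}|+C\mu(\{u>t/2\}).
\end{align*}
For $t<h^2$ we use the bound $|\Omega|$. Since $\int_1^\infty\lambda^{p-1-d}\log^2(e\lambda)\,d\lambda<\infty$, integration against $pt^{p-1}$ bounds $\norm{\bar u}_{L^p}$. Applying Lemma~\ref{lem:boundary} and exchanging $f$ and $g$ then gives
\begin{align}\label{eq:sub}
\norm{f-g}_{L^p}\leq Ch^2\left(1+\int_1^\infty\lambda^{p-1}|H_{j(\lambda)}|\,d\lambda\right)^{1/p}+Cn^{-1/p}\norm{(f-g)_X}_p.
\end{align}

\emph{The case $p>d$ with all $H_j$ empty.} For $t>0$, let $j$ be the least non-negative integer with $w_j\leq t/8$. Then $v_{j+1}\leq Ch^d\log(2+h/t)$. Apply \eqref{eq:level} with $w=w_j$ and $v=v_{j+1}$, omitting its last term. If $t\geq8h$ then $j=0$, and $\tau_{v'}\leq Ch$ by Proposition~\ref{prop:height}. So there is a constant $C_2$ such that
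\begin{align*}
|\{\bar u>t\}|\leq C\frac{h^{2d}}{t^d}\log^2\left(2+\frac ht\right)\mathbf 1_{\{t\leq C_2h\}}+C\mu(\{u>t/2\}).
\end{align*}
For $d<p<\infty$, the first term integrates against $pt^{p-1}$ to at most $Ch^{p+d}$. For $p=\infty$, the right hand side vanishes when $t>\max(C_2h,2\norm{u_X}_\infty)$. In both cases, Lemma~\ref{lem:boundary} and symmetry give
\begin{align}\label{eq:super}
\norm{f-g}_{L^p}\leq Ch^{1+d/p}+Cn^{-1/p}\norm{(f-g)_X}_p.
\end{align}

\emph{A bound for all $p$.} By John's theorem, every convex body $K\subset\Omega$ with $|K|>1/n$ contains a ball of radius $c/n$. Choose an integer $J\leq C\log n$ with $w_J\leq c/n$ and $2^{-J}\leq n^{-3}$. If $H_J$ is empty, then $\mu(K)\geq|K|$ for every convex body $K\subset\Omega$ with $|K|>v_{J+1}$. In that case Lemma~\ref{lem:measure} gives
\begin{align}\label{eq:log}
\norm{f-g}_{L^p}\leq C(\log n/n)^{r_p}+Cn^{-1/p}\norm{(f-g)_X}_p.
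\end{align}

Theorem~\ref{thm:optimal} follows by combining \eqref{eq:Hempty} with \eqref{eq:sub} for $p<d$, with \eqref{eq:super} for $p>d$, and with \eqref{eq:log} for $p=d$.\qed

\subsection{The Random Design}

Let $p<d$. By \eqref{eq:HN} and \eqref{eq:sub}, the inequality in Theorem~\ref{thm:random} holds with
\begin{align*}
\Gamma_n=Ch^2\left(1+\int_1^\infty\lambda^{p-1}\frac{N_{j(\lambda)}}{n}\,d\lambda\right)^{1/p}.
\end{align*}
By \eqref{eq:EN} we have $\bbE[N_{j(\lambda)}]/n\leq\lambda^{-d}$, so Jensen's inequality gives $\bbE[\Gamma_n]\leq Ch^2$.

Let $p\geq d$. On the event $\{N_J=0\}$ we can take $\Gamma_n=C(\log n/n)^{r_p}$, by \eqref{eq:HN} and \eqref{eq:log}. The complementary event has probability at most $n2^{-J}\leq n^{-2}$. There we can take $\Gamma_n=C$, by Lemma~\ref{lem:boundary} and $\bar u\leq R$. Since $r_p\leq1$, we get $\bbE[\Gamma_n]\leq C\psi_p(n)$.

In both cases $\Delta_p(X_n)\leq\Gamma_n$. The variable $\Delta_p(X_n)$ is measurable, since it is upper semicontinuous in the points by the Arzel\`a--Ascoli theorem. This proves the upper bound on its expectation.

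For $p<d$, and for bounded $n$, the lower bound is Lemma~\ref{lem:lower}(b). Let $p\geq d$, let $n$ be large and put $q=\log n/(4n)$. Choose at least $cn/\log n$ disjoint open balls in $\Omega$, each of volume $q|\Omega|$, and let $U$ be the number of them that miss $X_n$. Each misses $X_n$ with probability $(1-q)^n\geq n^{-1/2}$, so $\bbE[U]\to\infty$. These events are pairwise negatively correlated, because $(1-2q)^n\leq(1-q)^{2n}$. Hence $\operatorname{Var}(U)\leq\bbE[U]$, and Chebyshev's inequality shows that $U\geq1$ with probability tending to one. On that event, Lemma~\ref{lem:lower}(a) gives $\Delta_p(X_n)\geq c(\log n/n)^{1/d+1/p}$. This completes the proof of Theorem~\ref{thm:random}.\qed

\section{Proof of Theorem \ref{thm:critical}}\label{app:critical}

For the upper bound, take at most $n$ points with dispersion at most $2D(n)/n$ in the unit cube, map them affinely to $[-R,R]^d$, and keep those in $\Omega$. If none remains, use any single point of $\Omega$. The resulting design has $v_X\leq CD(n)/n$, and Theorem~\ref{thm:general} applies.

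For the lower bound, the rescaling $f\mapsto\lambda f(\cdot/\lambda)$ preserves convexity and Lipschitz constants, and multiplies $L^d$ norms by $\lambda^2$. After a dilation and a translation we may therefore assume $[0,1]^d\subset\Omega$. From now on, constants depend only on $d$. Let $\#X\leq n$ and $m=\lfloor n^\gamma\rfloor$, where $\gamma$ is chosen in Step 2. If $m=1$, the bound follows from Lemma~\ref{lem:lower}(b), since $D(1)\leq1$. So assume $m\geq2$, which allows constant factors to be absorbed into powers of $m$.

\medskip\noindent\emph{Step 1: many holes of one shape.} Divide $[0,1]^d$ into open cubes of side $\rho=\lceil(2n/m)^{1/d}\rceil^{-1}$, so that $cm/n\leq\rho^d\leq m/(2n)$. At most $n/m\leq\rho^{-d}/2$ of them contain more than $m$ points of $X$. By the definition of $D$, each of the others contains a convex body of volume at least $\rho^dD(m)/(2m)$ that misses $X$. By John's theorem, this body contains a rectangular box of volume at least $c\rho^dD(m)/m$. Write the box as $z+O\prod_j[-a_j',a_j']$ with $O$ orthogonal. As $D(m)\geq1/2$, we have $c\rho/m\leq a_j'\leq\sqrt d\rho$ for all $j$.

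Replace each $a_j'$ by the number $a_j\in(a_j'/4,a_j'/2]$ of the form $2^i\rho$ with $i\in\Z$. Replace $O$ by a nearest element of a fixed $(c'/m)$-net of the orthogonal group in operator norm, chosen to have at most $(Cm)^{d^2}$ elements. For $c'$ small enough, the second replacement moves each point of the smaller box by at most $\min_ja_j'/2$. The new box therefore lies in the old one.

Only $m^C$ shapes can now occur. By the pigeonhole principle, there are a box $E$ centred at the origin and a set $Z$ of at least $m^{-C}\rho^{-d}$ points such that the boxes $z+E$, $z\in Z$, miss $X$ and lie in distinct cubes of the subdivision. Rotate coordinates so that $E=\prod_j[-a_j,a_j]$, and put
\begin{align*}
t=\min_ja_j,\qquad b_j=t/a_j,\qquad\nu_j=\lceil1/b_j\rceil,\qquad\sigma(x)=\max_jb_j|x_j|.
\end{align*}
Then $E=\{\sigma\leq t\}$ and
\begin{align}\label{eq:E}
|E|\geq cD(m)/n,\qquad a_j\leq\sqrt d\rho,\qquad c/m\leq b_j\leq1,\qquad\nu_j\leq2/b_j.
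\end{align}

\medskip\noindent\emph{Step 2: an ordered family of holes.} Let $G=\lceil C_3m\rceil\geq4$, where the constant $C_3$ is fixed in Step 3. For an integer $P\geq2$, consider nested grids of half-open cubes in the rotated coordinates, with side $\ell_j=\rho P^{d-j}$ at level $j=0,\ldots,d$. Suppose for now that $\ell_0\leq1$.

Call a cube of level $d$ \emph{occupied} if it meets $Z$. The \emph{density} of a cube is the proportion of its level $d$ subcubes that are occupied. A cube of level $d$ contains at most $C$ points of $Z$, and at most $C\ell_0^{-d}$ cubes of level $0$ meet $Z$. Hence some cube $Q_\emptyset$ of level $0$ has density at least $\theta=m^{-C}$, where the exponent does not depend on $P$.

Now fix $P=\lceil2^d\theta^{-1}(G+1)\max_j\nu_j\rceil$. Then $P\leq m^C$, so $\ell_0^d=\rho^dP^{d^2}\leq m^{C_4}/n$ for a constant $C_4>1$. Taking $\gamma=1/C_4$ ensures that $\ell_0\leq1$.

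Call a cube of level $j$ \emph{rich} if its density is at least $2^{-j}\theta$. The density of a cube is the average of the densities of its $P^d$ children. So in a rich cube of level $j-1$, a proportion at least $2^{-j}\theta$ of the children are rich. Some column of children parallel to the $j$-th axis therefore contains at least $2^{-j}\theta P\geq(G+1)\nu_j$ rich cubes. Keeping every $(G+1)$-th one gives $\nu_j$ rich children in that column, separated by gaps of length at least $G\ell_j$.

Apply this selection recursively, starting from $Q_\emptyset$. If $Q_\eta$ is a selected cube of level $j-1$, label its selected children $Q_{\eta,1},\ldots,Q_{\eta,\nu_j}$ in increasing order of the $j$-th coordinate. Rich cubes of level $d$ are occupied. So for each $\alpha\in\prod_j\{1,\ldots,\nu_j\}$ we can choose a point $z^\alpha\in Z\cap Q_\alpha$. Write $\alpha|j=(\alpha_1,\ldots,\alpha_j)$. If $\alpha$ and $\beta$ first differ in position $j$, then $Q_{\alpha|j}$ and $Q_{\beta|j}$ lie in the same column, and so
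\begin{align}\label{eq:order}
|z_j^\alpha-z_j^\beta|\geq G\ell_j,\qquad|z_i^\alpha-z_i^\beta|\leq\ell_j\quad\text{for }i\neq j.
\end{align}

\medskip\noindent\emph{Step 3: compatible cones.} For each selected cube $Q_\eta$ of level $j-1$, where $1\leq j\leq d$, define a convex piecewise affine function $\varphi_\eta$ on $\R$ as follows. On the projection of $Q_{\eta,k}$ to the $j$-th axis, its slope is $8b_jk$. Its only breakpoints are the midpoints of the gaps between these projections. It vanishes at the left endpoint of the projection of $Q_\eta$. All of its slopes lie in $(0,16]$ by \eqref{eq:E}, so $|\varphi_\eta|\leq16\ell_{j-1}$ on the projection of $Q_\eta$. Define affine functions
\begin{align*}
L_\alpha(x)=\sum_{i=1}^d\left[\varphi_{\alpha|(i-1)}(z_i^\alpha)+8b_i\alpha_i(x_i-z_i^\alpha)\right].
\end{align*}
We claim that, if $C_3$ is large enough,
\begin{align}\label{eq:cones}
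L_\alpha(x)+\sigma(x-z^\alpha)\leq L_\beta(x)\qquad\text{for all }\alpha\neq\beta\text{ and }x\in z^\beta+E.
\end{align}
Let $j$ be the first position in which $\alpha$ and $\beta$ differ, and let $\Lambda=|z_j^\alpha-z_j^\beta|$. We have
\begin{align*}
L_\beta(z^\beta)-L_\alpha(z^\beta)=\sum_{i=1}^d\left[\varphi_{\beta|(i-1)}(z_i^\beta)-\varphi_{\alpha|(i-1)}(z_i^\alpha)-8b_i\alpha_i(z_i^\beta-z_i^\alpha)\right].
\end{align*}
There are three kinds of terms.
\begin{itemize}
\item If $i<j$, the two functions coincide and both points lie in $Q_{\alpha|i}$. On the projection of this cube the function is affine with slope $8b_i\alpha_i$, so the term is zero.
\item If $i=j$, the two functions again coincide. Moving from $z_j^\alpha$ towards $z_j^\beta$, the first breakpoint is reached within distance $\ell_j+\Lambda/2\leq3\Lambda/4$, and the slope changes there by $8b_j$. By convexity the term is at least $8b_j\Lambda/4=2b_j\Lambda$.
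\item If $i>j$, then $\ell_{i-1}\leq\ell_j$. By \eqref{eq:order}, each of the three parts of the term has absolute value at most $16\ell_j$.
\end{itemize}
Hence $L_\beta(z^\beta)-L_\alpha(z^\beta)\geq2b_j\Lambda-48d\ell_j$. Also $\sigma(z^\beta-z^\alpha)\leq b_j\Lambda+\ell_j$ by \eqref{eq:order}. The functions $L_\alpha$, $L_\beta$ and $\sigma$ are $16\sqrt d$-Lipschitz, and $\norm{x-z^\beta}\leq d\rho\leq d\ell_j$ on $z^\beta+E$. For such $x$ we obtain
\begin{align*}
L_\beta(x)-L_\alpha(x)-\sigma(x-z^\alpha)\geq b_j\Lambda-C\ell_j\geq(b_jG-C)\ell_j,
\end{align*}
where $C$ does not depend on $C_3$. Since $b_jG\geq cC_3$ by \eqref{eq:E}, a large enough $C_3$ gives \eqref{eq:cones}.

\medskip\noindent\emph{Step 4: two functions with the same data.} Let
\begin{align*}
f(x)=\max_\alpha\left\{L_\alpha(x)+\sigma(x-z^\alpha)\right\},\qquad g(x)=\max_\alpha\left\{L_\alpha(x)+\max(\sigma(x-z^\alpha),t)\right\}.
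\end{align*}
Both functions are convex and $(16\sqrt d+1)$-Lipschitz. They agree outside the boxes $z^\alpha+E$, and in particular on $X$. On $z^\beta+E$, inequality \eqref{eq:cones} gives $f(x)=L_\beta(x)+\sigma(x-z^\beta)$, while $g(x)\geq L_\beta(x)+t$. So $g-f\geq t/2$ on $z^\beta+\frac12E$. These boxes are disjoint subsets of $\Omega$, and their number is $\prod_j\nu_j\geq\prod_j(a_j/t)=|E|/(2t)^d$. Therefore
\begin{align*}
\norm{f-g}_{L^d}^d\geq\frac{|E|}{(2t)^d}\cdot\left(\frac t2\right)^d\cdot\frac{|E|}{2^d}=8^{-d}|E|^2.
\end{align*}
Dividing $f$ and $g$ by $16\sqrt d+1$ and using \eqref{eq:E} gives $\Delta_d(X)\geq c(D(m)/n)^{2/d}$.\qed

\section{Proofs of Theorem \ref{thm:numbers} and Theorem \ref{thm:danzer}}

Both proofs use the inequality
\begin{align}\label{eq:mono}
D(m)\leq2^dD(n)\qquad\text{for }m\leq n.
\end{align}
To see this, take a design $X\subset[0,1]^d$ with at most $n$ points, and divide the cube into $k^d$ open subcubes, where $k=\lceil(n/m)^{1/d}\rceil$. One of them contains at most $m$ points, so $v_X\geq k^{-d}D(m)/m\geq2^{-d}D(m)/n$.

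\begin{proof}[Proof of Theorem~\ref{thm:numbers}]
If $f,g\in\cL$ agree on $X$ and $x_0\in X$, then subtracting $f(x_0)$ from both and dividing by $1+2R$ places them in $\cL\cap\cB$. The lower bounds for all three classes therefore follow from Lemma~\ref{lem:lower}(b) and Theorem~\ref{thm:critical}. The upper bounds for $\cL$ and $\cL\cap\cB$ follow from Theorem~\ref{thm:critical} when $p=d$, and from Theorem~\ref{thm:optimal} with the design $X^*_{\lfloor n/2\rfloor}$ when $p\neq d$. For $n<4$, one evaluation already gives a bounded error.

It remains to prove the upper bound for $\cB$. We first note that a polytope is a finite union of parallelotopes. By triangulation it suffices to consider a simplex, with barycentric coordinates $\lambda_0,\ldots,\lambda_d$. Where $\lambda_0$ is the largest coordinate, we have $\lambda_1+\cdots+\lambda_d\leq d/(d+1)$. In the coordinates $(\lambda_1,\ldots,\lambda_d)$, this region is covered by grid cubes of side $1/(d(d+1))$ that lie in the simplex. The other vertices are treated in the same way. The class $\cB$ is invariant under affine changes of variable, so after dividing the budget among the parallelotopes, and using \eqref{eq:mono} if $p=d$, we may assume $\Omega=[0,1]^d$.

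Cover $(0,1)$ by the intervals $[2^{-k-1},2^{-k}]$, $k\geq1$, and their reflections in $1/2$. Let $Q$ range over all products of $d$ such intervals, so that $\sum_Q|Q|^s<\infty$ for every $s>0$. Each interval $I$ is at distance at least $|I|$ from $\{0,1\}$. A convex function on $[0,1]$ with values in $[-1,1]$ is therefore $(2/|I|)$-Lipschitz on $I$. It follows that, after $Q$ is mapped to the unit cube by rescaling the coordinates, the restriction of any $f\in\cB$ to $Q$ is $2\sqrt d$-Lipschitz.

Let $s=1/(2pr_p)$, and allocate $n_Q=\lfloor cn|Q|^s\rfloor$ points to $Q$, with $c$ so small that $\sum_Qn_Q\leq n$. If $n_Q=0$, approximate $f$ by zero on $Q$. Otherwise use the upper bound for $\cL$ on the unit cube. Put $\Phi=1$ if $p\neq d$ and $\Phi=D(n)^{2/d}$ if $p=d$. By \eqref{eq:mono} and $D(n)\geq1/2$, the error in $L^p(Q)$ is at most $C\Phi|Q|^{1/p}(1+n_Q)^{-r_p}$ in all cases. The $p$-th power of the total error is then at most
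\begin{align*}
C\Phi^pn^{-pr_p}\sum_Q|Q|^{1-spr_p}=C\Phi^pn^{-pr_p}\sum_Q|Q|^{1/2}\leq C\Phi^pn^{-pr_p}.
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:danzer}]
By John's theorem, every convex body contains a rectangular box with at least a fixed proportion of its volume. The result of \citet{Solomon2016} stated in Section~\ref{sec:background} therefore shows that (i) is equivalent to $\sup_nD(n)<\infty$. If $D$ is bounded, then (ii) follows from Theorem~\ref{thm:numbers} and $D\geq1/2$. Clearly (ii) implies (iii). If (iii) holds, then Theorem~\ref{thm:numbers} shows that $D(\lfloor n^\gamma\rfloor)$ is bounded along an unbounded sequence of integers $n$. By \eqref{eq:mono}, $D$ is bounded, which gives (i).
\end{proof}

\end{document}
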